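\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Almost optimal hitting sets for tree tensor networks of small width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct explicit hitting sets for the polynomials of degree at most $\delta$ in $n$ variables that are computed by a tensor network of width $w$ on a given tree. For every $\varepsilon>0$ and in every characteristic, our sets have $w^{O(1)}\delta n^{1+\varepsilon}$ points, while more than $\delta n$ points are necessary. They are computed in time $2^{w^{O(1)}}+(n\delta w)^{O(1)}$, with constants depending only on $\varepsilon$. The class contains read-once oblivious algebraic branching programs of known order and, through a standard reduction, unique-parse-tree circuits of known shape. The earlier bounds for these models at small width were of the form $n^{O(\log w)}$ and required characteristic zero or large characteristic.
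\end{abstract}

\maketitle

\section{Introduction}

A hitting set for a class of polynomials is a set of points on which no nonzero member of the class vanishes identically. Small hitting sets exist for all efficiently computable classes \cite{HS}. Writing one down is the black-box form of polynomial identity testing, and sets of nearly the smallest possible size are known for few classes.

The central test case is the class of \emph{read-once oblivious algebraic branching programs} (ROABPs), the algebraic counterpart of computation with bounded memory. For $n$ variables, individual degree $d$ and width $w$, Forbes and Shpilka \cite{FS} gave hitting sets of size $(ndw)^{O(\log n)}$ when the order of the variables is known. Agrawal, Gurjar, Korwar and Saxena \cite{AGKS} obtained the same bound for unknown order, and Guo and Gurjar \cite{GG} saved a doubly logarithmic factor in the exponent for small width. For known order, Gurjar, Korwar and Saxena \cite{GKS} reached size about $dn^{1+\log w}$ in characteristic zero or large characteristic. They asked for a construction in all characteristics, and for a size that is polynomial beyond constant width. Hitting sets of polynomial size were recently found for polynomials with few linearly independent partial derivatives \cite{Der}, but that condition already fails for the product of all the variables.

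An ROABP is a tensor network on a path. Replacing the path by a tree gives the hierarchical tensor format \cite{HK} and the circuits with a unique parse tree of \cite{LMP}. Saptharishi and Tengse \cite{ST} extended the construction of \cite{GKS} to a known tree, again with an exponent of order $\log w$ and with the same restriction on the characteristic.

\bigskip

In this work we remove the width from the exponent, for all trees and in all characteristics. For total degree $\delta$ we obtain $w^{O(1)}\delta n^{1+\varepsilon}$ points, against a lower bound of $\delta n+1$. If $w=(\log n)^{o(1)}$, the size is $\delta n^{1+o(1)}$ and the construction takes polynomial time. Size and time remain polynomial up to width $(\log n)^{\beta}$, for any $\beta<1/3$ on trees and any $\beta<1/2$ on paths. The tree has to be known, and the preprocessing is exponential in a power of $w$, so we do not settle the case of polynomial width.

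Like \cite{FS,GKS,ST}, we repeatedly replace neighbouring variables by polynomials in one new variable. In \cite{GKS} two variables are merged at a time, and the degree grows by a factor $w$. We merge $B$ variables at a time, and the degree grows by a factor of about $Bw^3$. The reason is that the lowest-degree form of a polynomial of width $w$ in $B$ variables is described by $O(Bw^3)$ parameters, \emph{whatever its degree}. One small curve therefore serves for every merging step, and it can be found by exhaustive search. Reusing a small generator in this way is in the spirit of the bootstrapping theorems of \cite{AGS}.

\bigskip

Section \ref{sec:prelim} fixes the model and recalls two tools. Section \ref{sec:construction} gives the construction and states that it is correct. The proof occupies Section \ref{sec:proof}. In Section \ref{sec:size} we choose the parameters, bound the running time and compare with earlier work. Section \ref{sec:conclusions} lists the questions that remain.

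\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$, and logarithms are in base $2$. All polynomials have coefficients in an algebraically closed field $K$ of arbitrary characteristic. This covers any field $\F$, by taking for $K$ an algebraic closure of $\F(y)$.

Fix $\kappa\in\{2,3\}$. A \textbf{$\kappa$-tree} is a tree of maximum degree at most $\kappa$, so a $2$-tree is a path. Each vertex $v$ carries a variable $x_v$, which need not occur in a given polynomial.

\begin{definition}
Let $T$ be a $\kappa$-tree and $f\in K[x_v: v\in T]$. Removing an edge splits the variables into two sets. The \textbf{rank of $f$ across the edge} is the least $m$ such that $f=\sum_{l=1}^m a_lb_l$, where the $a_l$ involve only the first set and the $b_l$ only the second. Equivalently, it is the rank of the coefficient matrix of $f$, with rows and columns indexed by the monomials in the two sets. We say that $f$ has \textbf{width at most $w$ on $T$} if its rank across every edge is at most $w$. The polynomials of width at most $w$ on $T$ and total degree at most $\delta$ form the class $\C(T,w,\delta)$.
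\end{definition}

\begin{remark}
An ROABP of width $w$ computes an entry of a product $A_1(x_1)\cdots A_n(x_n)$ of $w\times w$ polynomial matrices. Such a polynomial has width at most $w$ on the path. More generally, place at each vertex $v$ of $T$ a tensor with entries in $K[x_v]$, with one index of range $[w]$ for each incident edge. The contraction of these tensors has width at most $w$ on $T$. The description of such models by ranks goes back to Nisan \cite{Nisan}.
\end{remark}

A set $H\subseteq K^n$ is a \textbf{hitting set} for a class if every nonzero member of the class is nonzero at some point of $H$. From now on $T$ has $n\ge2$ vertices, $w\ge 2$ and $\delta\ge1$.

\begin{proposition}\label{prop:lower}
Every hitting set for $\C(T,w,\delta)$ has at least $\delta n+1$ points.
\end{proposition}

\begin{proof}
The sums $\sum_v p_v(x_v)$ with $\deg p_v\le\delta$ have width at most $2$ and form a vector space of dimension $\delta n+1$. Vanishing at a point is one linear condition.
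\end{proof}

The \textbf{zero pattern} of polynomials $P_1,\dots,P_m$ at a point $\xi$ is the set of indices $i$ with $P_i(\xi)=0$.

\begin{theorem}[{\cite{RBG}}]\label{thm:patterns}
A sequence of $m$ polynomials of degree at most $e$ in $s$ variables has at most $\binom{me+s}{s}\le(me+1)^s$ zero patterns on $K^s$.
\end{theorem}

\begin{theorem}[{\cite{Kollar}}]\label{thm:kollar}
If polynomials $P_1,\dots,P_m$ of degree at most $e$ in $s$ variables have no common zero in $K^s$, then $1=\sum_i P_iQ_i$ for some polynomials $Q_i$ with $\deg (P_iQ_i)\le\max\{3,e\}^s$.
\end{theorem}

All our points are built from a single field element.

\begin{definition}
An element $\gamma\in K$ is \textbf{$\Delta$-admissible} if either $K$ has characteristic zero and $\gamma=2$, or $K$ has characteristic $p$ and $\gamma$ is not a root of any nonzero polynomial of degree at most $\Delta$ over $\F_p$.
\end{definition}

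In both cases $1,\gamma,\dots,\gamma^\Delta$ are distinct. In characteristic zero we measure time in bit operations. In characteristic $p$ we count operations in $\F_p$, and $\gamma$ is an indeterminate or a root of a given irreducible polynomial of degree $\Delta+1$. Such a polynomial can be found deterministically in time polynomial in $p$ and $\Delta$ \cite{Shoup}.

\section{The construction}\label{sec:construction}

The construction depends on an integer $B\ge16$, the number of variables merged in one step. Set
\begin{gather*}
W:=w^\kappa,\qquad L:=2BW,\qquad R:=16L\lceil\log L\rceil,\qquad \Omega:=\{0,\dots,L-1\}^B,\\
k:=\left\lceil\frac{\log n}{\log(B/8)}\right\rceil,\qquad E:=\delta(2R)^k,
\end{gather*}
and let $\gamma$ be $(WLE)$-admissible. For $r\in\Omega$ write $\gamma^r:=(\gamma^{r_1},\dots,\gamma^{r_B})$.

\begin{definition}\label{def:curve}
Let $N=(r^{(1)},\dots,r^{(R)})\in\Omega^R$ and $\Pi(t):=\prod_{\rho=1}^R(t-\gamma^\rho)$. The \textbf{curve of $N$} is $g=(g_1,\dots,g_B)$, where
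$$g_i(t):=\sum_{\rho=1}^R\gamma^{\,r^{(\rho)}_i}\,\frac{\Pi(t)^2}{t-\gamma^\rho}.$$
\end{definition}

Each $g_i$ is a polynomial of degree less than $2R$. The curve passes through the origin at each of the $R$ distinct parameter values $\gamma^\rho$, and its tangent direction there is $\gamma^{r^{(\rho)}}$.

The variables to be merged are chosen by a tree partition of the kind introduced by Frederickson \cite{Fred}. We include the short proof.

\begin{lemma}\label{lem:clusters}
A $\kappa$-tree with $m$ vertices can be partitioned in polynomial time into subtrees, called clusters, of at most $B$ vertices each, such that contracting the clusters gives a $\kappa$-tree with either one vertex or fewer than $8m/B$ vertices.
\end{lemma}

\begin{proof}
Start with singletons. As long as possible, merge two adjacent clusters whose union has at most $B$ vertices and at most three outgoing edges. The contracted tree has maximum degree at most $3$, and it is a path if the original tree is.

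Suppose that it has $m'\ge2$ vertices. Its leaves outnumber its vertices of degree $3$, so more than $m'/2$ clusters have degree at most $2$. For each such cluster $C$ choose a neighbour $C^*$. At most three edges leave $C\cup C^*$, hence $|C|+|C^*|>B$. Add these inequalities. Every cluster occurs at most once as $C$ and at most three times as $C^*$, so $Bm'/2<4m$.
\end{proof}

Put $T_0:=T$ and let $T_j$ be the contraction of $T_{j-1}$ given by Lemma \ref{lem:clusters}. Since $n(8/B)^k\le1$, the tree $T_k$ is a single vertex. Number the vertices of each cluster $C$ by $1,\dots,|C|$. For $v\in T$, let $i_j(v)\in[B]$ be the number of the image of $v$ in $T_{j-1}$.

\begin{definition}\label{def:H}
For $N\in\Omega^R$ with curve $g$, set
$$G_v:=g_{i_1(v)}\circ g_{i_2(v)}\circ\dots\circ g_{i_k(v)},\qquad H_N:=\big\{(G_v(\gamma^j))_{v\in T}\ :\ 0\le j\le E\big\}.$$
\end{definition}

It remains to say which sequences $N$ we want. Let $S$ be a $\kappa$-tree with vertex set $[B]$, rooted at its smallest leaf $o$. Every vertex has at most $\kappa-1$ children. For $a\in[w]^B$, let $a_v^+$ be the tuple formed by $a_v$ and the entries of $a$ at the children of $v$. For each $v$ there are at most $W$ possible tuples $b$, and for each of them we introduce two variables $c_{v,b}$ and $z_{v,b}$. For $r\in\Omega$ define
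\begin{equation}\label{eq:P}
P_{S,r}:=\sum_{\substack{a\in[w]^B\\ a_o=1}}\ \prod_{v=1}^B c_{v,a_v^+}\,\big(z_{v,a_v^+}\big)^{r_v}.
\end{equation}
This polynomial has integer coefficients, degree at most $BL$ and at most $2BW=L$ variables. We regard it as a function on $K^L$.

\begin{definition}\label{def:net}
A sequence $N\in\Omega^R$ is a \textbf{net} if the following holds for every $\kappa$-tree $S$ on $[B]$ and every $\xi\in K^L$: if $P_{S,r}(\xi)\ne0$ for at least half of all $r\in\Omega$, then $P_{S,r}(\xi)\neq0$ for some entry $r$ of $N$.
\end{definition}

This condition does not involve $T$, $n$, $\delta$ or $\gamma$. We can now state the main result of the section. It is proved in Section \ref{sec:proof}.

\begin{theorem}\label{thm:main}
A uniformly random $N\in\Omega^R$ is a net with probability at least $1-L^{-L}$. If $N$ is a net, then $H_N$ is a hitting set for $\C(T,w,\delta)$, and $|H_N|\le E+1$.
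\end{theorem}

\begin{example}
We illustrate Definition \ref{def:curve} with the toy values $B=3$, $R=2$ and $\gamma=2$. For $r^{(1)}=(0,1,2)$ and $r^{(2)}=(0,0,1)$ we have $\Pi=(t-2)(t-4)$ and
$$g=\Pi\cdot(2t-6,\ 3t-10,\ 6t-20).$$
The form $h=x_1x_3-x_2^2$ has width $2$ on the path. It vanishes at the direction $(1,2,4)$ and not at the direction $(1,1,2)$. Accordingly, $h(g)=\Pi^2\,(3t-10)(t-2)$ has order exactly $2$ at $t=4$. A term of degree at least $3$ contributes order at least $3$ there. So every polynomial whose lowest-degree form is $h$ stays nonzero on the curve, however large its degree.
\end{example}

\section{A degree-free description of lowest-degree forms}\label{sec:proof}

The proof of Theorem \ref{thm:main} has three stages. First we show that the lowest-degree form $h$ of a polynomial of width at most $w$ is computed by a network whose entries are monomials. Treating these monomials as free parameters turns the values $h(\gamma^r)$ into values of the polynomials \eqref{eq:P}. Next, a generalized Vandermonde determinant shows that at least half of these values are nonzero. Hence a net detects $h$, and its curve detects the original polynomial. Finally we count zero patterns to produce nets, and apply the curve once for each cluster.

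\begin{lemma}\label{lem:lowest}
If $f\neq0$ has width at most $w$ on a tree, then so does its nonzero homogeneous component $h$ of lowest degree.
\end{lemma}

\begin{proof}
Let $D=\deg h$ and let $y$ be a new variable. Across any edge, the coefficient matrix of $y^{-D}f(yx)$ arises from that of $f$ by scaling rows and columns by powers of $y$. Its minors of order $w+1$ therefore vanish. Its entries lie in $K[y]$, and setting $y=0$ gives the coefficient matrix of $h$.
\end{proof}

\begin{lemma}\label{lem:monomial}
Let $h\ne0$ be homogeneous of width at most $w$ on a $\kappa$-tree $S$ with vertex set $[B]$. There are scalars $\bar c_{v,b}\in K$ and integers $e_{v,b}\ge0$ such that
\begin{equation}\label{eq:monomial}
h=\sum_{\substack{a\in[w]^B\\ a_o=1}}\ \prod_{v=1}^B \bar c_{v,a_v^+}\,x_v^{\,e_{v,a_v^+}}.
\end{equation}
In particular, each variable occurs in $h$ with at most $W$ different exponents, counting $0$.
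\end{lemma}

\begin{proof}
Let $S_v$ be the subtree below $v$, including $v$. Expand $h$ in the monomials in the variables outside $S_v$, and let $U_v$ be the span of the coefficients. These coefficients are homogeneous polynomials in the variables of $S_v$. We have $U_o=Kh$, and $\dim U_v\le w$ for $v\ne o$ by the width bound. Choose a homogeneous basis $u_{v,1},u_{v,2},\dots$ of each $U_v$, with $u_{o,1}=h$.

Let $v'$ be a child of $v$. If an element of $U_v$ is expanded in the monomials in the variables of $S_v\setminus S_{v'}$, then all its coefficients lie in $U_{v'}$. This holds for each child, so
$$U_v\subseteq K[x_v]\otimes\bigotimes_{v'\text{ child of }v}U_{v'}.$$
The space on the right has a basis consisting of the homogeneous products $x_v^e\prod_{v'}u_{v',a_{v'}}$. When $u_{v,a_v}$ is written in this basis, only products of its own degree occur. Thus the tuple $a_v^+$ determines the exponent $e$, and
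$$u_{v,a_v}=\sum_{(a_{v'})_{v'}}\bar c_{v,a_v^+}\,x_v^{\,e_{v,a_v^+}}\prod_{v'}u_{v',a_{v'}}.$$
Set $\bar c_{v,b}=0$ and $e_{v,b}=0$ for all tuples $b$ that do not occur. Expanding from the root downwards gives \eqref{eq:monomial}.
\end{proof}

In positive characteristic, the next proof isolates the term of lowest degree in a Vandermonde-type determinant, and then uses an element of larger algebraic degree. This is a simple instance of the method applied in \cite{ANNR} to the minors of convolutional codes.

\begin{lemma}\label{lem:vandermonde}
Let $m\le W$, and let $0\le r_1<\dots<r_m<L$ and $0\le e_1<\dots<e_m\le E$ be integers. Then the matrix $(\gamma^{r_ie_j})_{i,j}$ is nonsingular.
\end{lemma}

\begin{proof}
In characteristic zero the matrix is rational. A nonzero rational kernel vector would give a real polynomial with at most $m$ terms and the $m$ positive roots $2^{r_i}$, contrary to Descartes' rule of signs.

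In characteristic $p$, consider
$$Q(y):=\det(y^{r_ie_j})=\sum_\sigma \operatorname{sgn}(\sigma)\,y^{\sum_i r_ie_{\sigma(i)}}\in\F_p[y].$$
If $i<i'$ and $\sigma(i)<\sigma(i')$, exchanging these two values lowers the exponent by the positive number $(r_{i'}-r_i)(e_{\sigma(i')}-e_{\sigma(i)})$. So the order-reversing permutation alone attains the lowest exponent, and $Q\ne0$. Since $\deg Q\le WLE$, admissibility gives $Q(\gamma)\neq0$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $h\in K[x_1,\dots,x_B]$ be nonzero of degree at most $E$, and suppose that each variable occurs with at most $W$ different exponents. Then $h(\gamma^r)\neq0$ for at least half of all $r\in\Omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:vandermonde}, a nonzero univariate polynomial of degree at most $E$ with at most $W$ terms vanishes at fewer than $W$ of the points $1,\gamma,\dots,\gamma^{L-1}$. Write $h=\sum_e h_ex_B^e$ and choose a nonzero $h_e$. It satisfies the same hypotheses in one variable fewer. Each point at which $h_e$ is nonzero extends in more than $L-W$ ways to a point at which $h$ is nonzero. By induction on the number of variables, the fraction of good $r$ is at least
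$$(1-W/L)^B\ge1-BW/L=1/2.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:curve}
Let $g$ be the curve of a net $N$. Let $f\neq 0$ have degree at most $E$ and width at most $w$ on some $\kappa$-tree with vertex set $[m]$, where $m\le B$. Then $f(g_1(t),\dots,g_m(t))\neq0$.
\end{proposition}

\begin{proof}
Attach a path of $B-m$ unused variables to a vertex of degree at most one. This gives a $\kappa$-tree $S$ on $[B]$ on which $f$ still has width at most $w$. Let $h$ be the lowest-degree form of $f$, and let $D=\deg h$. By Lemmas \ref{lem:lowest} and \ref{lem:monomial}, $h$ has a representation \eqref{eq:monomial}. Define $\xi\in K^L$ by $c_{v,b}=\bar c_{v,b}$ and $z_{v,b}=\gamma^{e_{v,b}}$. Comparing \eqref{eq:P} with \eqref{eq:monomial} gives
$$P_{S,r}(\xi)=h(\gamma^r)\qquad\text{for all }r\in\Omega.$$
By Lemma \ref{lem:dense}, at least half of these values are nonzero. As $N$ is a net, $h(\gamma^{r^{(\rho)}})\neq0$ for some $\rho$.

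Put $\tau:=t-\gamma^\rho$ and $\pi:=\prod_{\sigma\neq\rho}(\gamma^\rho-\gamma^\sigma)\neq0$. In the sum defining $g_i$, every term except the $\rho$-th is divisible by $\tau^2$. Hence $g_i\equiv\gamma^{r_i^{(\rho)}}\pi^2\tau \pmod{\tau^2}$ for all $i$. It follows that
$$f(g(t))\equiv\pi^{2D}\,h\big(\gamma^{r^{(\rho)}}\big)\,\tau^D\not\equiv0\pmod{\tau^{D+1}}.\qedhere$$
\end{proof}

The existence of nets follows from Theorem \ref{thm:patterns} and the double sampling argument of Vapnik and Chervonenkis \cite{VC}.

\begin{lemma}\label{lem:random}
A uniformly random $N\in\Omega^R$ fails to be a net with probability at most $L^{-L}$.
\end{lemma}

\begin{proof}
Let $\theta$ be the failure probability, and draw a second, independent sequence $N'$. Let $\mathcal A$ be the event that for some $S$ and $\xi$ the function $r\mapsto P_{S,r}(\xi)$ vanishes at all entries of $N$ and is nonzero at $R/2$ or more entries of $N'$. If $N$ is not a net, fix a pair $(S,\xi)$ witnessing this. Each entry of $N'$ then gives a nonzero value with probability at least $1/2$, independently of the others. Thus $\Pr[\mathcal A]\ge\theta/2$.

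The distribution of $(N,N')$ is unchanged if, for each $\rho$ independently, we exchange their $\rho$-th entries with probability $1/2$. Fix the $2R$ entries, a tree $S$, and a zero pattern of the $2R$ corresponding polynomials $P_{S,r}$. This pattern can realize $\mathcal A$ only if at least $R/2$ of the pairs contain a nonzero value, and each of these pairs is oriented in one prescribed way. That has probability at most $2^{-R/2}\le L^{-8L}$.

There are at most $B^B\le L^{L/2}$ trees on $[B]$. Since $L\ge32$ we have $2R\le L^3$, and also $BL\le L^2/2$. By Theorem \ref{thm:patterns}, each tree gives at most $(2RBL+1)^L\le L^{5L}$ patterns. Therefore
$$\theta\le2\,L^{L/2}L^{5L}L^{-8L}\le L^{-L}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Lemma \ref{lem:random}. Let $N$ be a net and let $f_0\in\C(T,w,\delta)$ be nonzero. Define $f_j$ from $f_{j-1}$ as follows: in each cluster $C$ of $T_{j-1}$, replace the variable of the vertex numbered $i$ by $g_i(t_C)$, where $t_C$ is the variable of the vertex $C$ of $T_j$. We prove by induction that, for $j\le k$, the polynomial $f_j$ is nonzero, has width at most $w$ on $T_j$, and has degree at most $\delta(2R)^j\le E$.

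The degree bound is clear. An edge of $T_j$ is an edge of $T_{j-1}$ whose two sides are unions of clusters. A decomposition of $f_{j-1}$ into $w$ products across this edge yields one of $f_j$. This gives the width bound.

To see that $f_j\neq0$, carry out the substitution one cluster at a time. Suppose that the current polynomial $F$ is nonzero and that $C$ is the next cluster. Write $F=\sum_\mu\mu F_\mu$, where $\mu$ runs over the monomials in the variables other than those of $C$, and choose $F_\mu\ne0$. The earlier substitutions did not raise the degree in the variables of $C$, so $\deg F_\mu\le E$.

Consider an edge inside $C$. Every other cluster lies entirely on one side of it, so $F$ is still a sum of $w$ products across this edge. Taking the coefficient of $\mu$ preserves this property. Hence $F_\mu$ has width at most $w$ on $C$. By Proposition \ref{prop:curve}, $F_\mu(g(t_C))\neq0$. This is the coefficient of $\mu$ after the substitution, which completes the induction.

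Finally, $f_k=f_0\big((G_v(t))_{v\in T}\big)$ is a nonzero univariate polynomial of degree at most $E$. It cannot vanish at all of the $E+1$ distinct points $1,\gamma,\dots,\gamma^E$.
\end{proof}

\section{Size and construction time}\label{sec:size}

We now choose $B$. From the definition of $k$ and from $2R=64BW\lceil\log L\rceil$ we get
\begin{equation}\label{eq:eta}
E\le2R\,\delta\,n^{\eta},\qquad\text{where}\quad \eta:=\frac{\log 2R}{\log(B/8)}=1+\frac{\log\big(512\,W\lceil\log L\rceil\big)}{\log(B/8)}.
\end{equation}
So the exponent of $n$ approaches $1$ once $B$ is a large power of $w$. The price is the time needed to find a net.

\begin{proposition}\label{prop:time}
Given the characteristic, a net can be found deterministically in time $2^{O(L^4)}$. Given $T$ and any $N\in\Omega^R$, the set $H_N$ can be computed in time $E^{O(1)}$.
\end{proposition}

\begin{proof}
Fix a tree $S$ on $[B]$ and an ordering of $\Omega$. We list the zero patterns of the first $m$ polynomials $P_{S,r}$ for $m=1,\dots,|\Omega|$ in turn. Put $e:=|\Omega|BL+1=2^{O(L^2)}$. By Theorem \ref{thm:patterns} each list has at most $e^L$ members, and each member has two candidate extensions.

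A candidate $Z$ is a zero pattern if and only if the system
$$P_{S,r}=0\quad(r\in Z),\qquad 1-u\prod_{r\notin Z}P_{S,r}=0$$
has a solution over $K$. Here $u$ is a new variable, and $r$ ranges over the first $m$ elements of $\Omega$. The system has at most $L+1$ variables and degree at most $e$. By Theorem \ref{thm:kollar} it is unsolvable if and only if $1$ is a combination of its polynomials in degree at most $e^{L+1}$. This is a linear system of size $2^{O(L^4)}$ over the prime field. In characteristic zero its entries are integers of $2^{O(L^2)}$ bits. Hence all the lists, for all $S$, are obtained in time $2^{O(L^4)}$. We then check each of the $|\Omega|^R=2^{O(L^4)}$ sequences against Definition \ref{def:net}. One of them passes, by Lemma \ref{lem:random}.

For the second assertion, note that $n$, $R$ and $(2R)^k$ are at most $E$. A coordinate of a point of $H_N$ is obtained from $\gamma^j$, with $j\le E$, by evaluating $k$ polynomials of degree less than $2R$ in succession. Their coefficients are integer polynomials in $\gamma$ of degree and bit length $O(R^2)$. All intermediate values therefore have degree in $\gamma$ and bit length $E^{O(1)}$.
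\end{proof}

\begin{theorem}\label{thm:size}
For every $\varepsilon>0$ there is a constant $c$ with the following property. In any characteristic, given a tree $T$ of maximum degree at most $3$ with $n$ vertices and integers $w\ge2$ and $\delta\geq 1$, one can construct a hitting set for $\C(T,w,\delta)$ of size at most
$$w^{c}\,\delta\,n^{1+\varepsilon}$$
deterministically, in time $2^{w^c}+(n\delta w)^c$.
\end{theorem}

\begin{proof}
Take $\kappa=3$ and $B=8w^{c_0}$, for a positive integer $c_0$. Then $L\le w^{c_0+7}$, so $\lceil\log L\rceil\le(c_0+8)\log w$. By \eqref{eq:eta},
$$\eta-1\le\frac{13+\log(c_0+8)}{c_0}.$$
This is at most $\varepsilon$ for a sufficiently large $c_0$ depending only on $\varepsilon$. Both $L$ and $R$ are then bounded by fixed powers of $w$. Apply Proposition \ref{prop:time} and Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:optimal}
If $w=(\log n)^{o(1)}$, then a hitting set for $\C(T,w,\delta)$ of size $\delta n^{1+o(1)}$ can be constructed in time polynomial in $n$ and $\delta$. This size is optimal up to the factor $n^{o(1)}$.
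\end{corollary}

\begin{proof}
Take $B=\max\{16,\lceil(\log n)^{1/5}\rceil\}$. Then $L^4=o(\log n)$, so a net is found in time $n^{o(1)}$. In \eqref{eq:eta} we have $2R=n^{o(1)}$ and $\eta=1+o(1)$. The lower bound is Proposition \ref{prop:lower}.
\end{proof}

\subsection{Larger width}

If any polynomial size is acceptable, the search for a net can be skipped.

\begin{proposition}\label{prop:growing}
Fix $\beta<1/\kappa$. For every $\kappa$-tree $T$ and every $w\le(\log n)^\beta$, a hitting set for $\C(T,w,\delta)$ of size $\delta n^{O(1)}$ can be constructed in time polynomial in $n$ and $\delta$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main}, the union of the sets $H_N$ over all $N\in\Omega^R$ is a hitting set. Put $\alpha:=(1-\kappa\beta)/3>0$ and $B:=\max\{16,\lceil(\log n)^\alpha\rceil\}$. Then $W\le(\log n)^{1-3\alpha}$, and
$$\log|\Omega^R|=O(B^2W\log^2L)=o(\log n).$$
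Moreover $\eta=O(1/\alpha)$ by \eqref{eq:eta}. The time bound follows from Proposition \ref{prop:time}.
\end{proof}

\subsection{Comparison}

The earlier results are stated in terms of the individual degree $d$, for which $\delta\le nd$. For trees they are stated in terms of tensors, or equivalently set-multilinear polynomials, and we first translate our bound.

\begin{corollary}\label{cor:tensors}
Let $\varepsilon>0$, and let $T$ be a rooted binary tree with $n$ leaves. Within the time bound of Theorem \ref{thm:size}, with $\delta=nd$ and a possibly larger constant $c$, one can construct at most $w^cdn^{2+\varepsilon}$ rank-one tensors in $(K^d)^{\otimes n}$ with the following property. Every nonzero tensor whose flattening along each subtree of $T$ has rank at most $w$ pairs nontrivially with one of them.
\end{corollary}

\begin{proof}
To a tensor $F$ associate $f=\sum_{j\in[d]^n}F_j\,x_1^{j_1}\cdots x_n^{j_n}$, placing the variables at the leaves. It has degree at most $nd$ and width at most $w$ on $T$, which has $2n-1$ vertices. The value of $f$ at a point is the pairing of $F$ with the rank-one tensor $\bigotimes_i(x_i,x_i^2,\dots,x_i^d)$. Apply Theorem \ref{thm:size}.
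\end{proof}

By the reduction from noncommutative to set-multilinear polynomials used in \cite{FS,ST}, this also covers unique-parse-tree circuits of known shape and preimage-width $w$. Table \ref{tab} collects the bounds.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|l|l|}\hline
Source & Known structure & Characteristic & Size\\ \hline\hline
\cite{FS} & path & any & $(ndw)^{O(\log n)}$\\ \hline
\cite{GKS} & path & zero or large & $w^{O(1)}dn^{1+\log w}$\\ \hline
\cite{ST} & tree & zero or large & $(nd)^{O(1)}w^{O(\log n)}$\\ \hline
Theorem \ref{thm:size} & tree & any & $w^{O(1)}dn^{2+\varepsilon}$\\ \hline
\end{tabular}
\end{center}
\medskip
\caption{Hitting sets for individual degree $d$ and width $w$. The last row needs $2^{w^{O(1)}}$ preprocessing time. The others are constructed in time polynomial in their size bounds.}\label{tab}
\end{table}

On paths, our exponent is smaller than that of \cite{GKS} for every constant $w\ge3$ and small $\varepsilon$. For $w=(\log n)^\beta$, the bounds of \cite{GKS,ST} become $n^{O(\log\log n)}$, whereas Proposition \ref{prop:growing} is polynomial in its range of $\beta$. When $w$ is a power of $n$, the preprocessing dominates and the quasi-polynomial constructions remain preferable.

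\section{Conclusions and future work}\label{sec:conclusions}

We have shown that tensor networks of small width on a known tree have explicit hitting sets of almost optimal size, in every characteristic. The construction composes one curve with itself, and the condition on that curve involves only $B$, $w$ and the characteristic.

The only exponential step is the choice of the net. With $B=w$ for $w\geq16$, a construction of nets in time polynomial in $w$ would give hitting sets of polynomial size, in polynomial time, for all widths. We also leave open whether the size $\delta n^{1+o(1)}$ can be reached when the tree is unknown. Proposition \ref{prop:curve} does not need to know the tree inside a cluster, but the choice of the clusters does.

\begin{thebibliography}{99}

\bibitem{AGS} M.~Agrawal, S.~Ghosh, and N.~Saxena. Bootstrapping variables in algebraic circuits. \emph{Proceedings of the National Academy of Sciences}, 116(17):8107--8118, 2019.

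\bibitem{AGKS} M.~Agrawal, R.~Gurjar, A.~Korwar, and N.~Saxena. Hitting-sets for ROABP and sum of set-multilinear circuits. \emph{SIAM Journal on Computing}, 44(3):669--697, 2015.

\bibitem{ANNR} G.~N. Alfarano, D.~Napp, A.~Neri, and V.~Requena. Weighted Reed--Solomon convolutional codes. arXiv preprint, 2020.

\bibitem{Der} S.~Bhardwaj, F.~Lakhani, P.~Mukhopadhyay, R.~Saptharishi, P.~Shastri, and A.~K. Sinhababu. Hitting sets from derivations: Waring rank and noncommutative ABPs. arXiv:2609.34436, 2026.

\bibitem{FS} M.~A. Forbes and A.~Shpilka. Quasipolynomial-time identity testing of non-commutative and read-once oblivious algebraic branching programs. In \emph{Proceedings of FOCS}, pages 243--252, 2013.

\bibitem{Fred} G.~N. Frederickson. Ambivalent data structures for dynamic 2-edge-connectivity and $k$ smallest spanning trees. \emph{SIAM Journal on Computing}, 26(2):484--538, 1997.

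\bibitem{GG} Z.~Guo and R.~Gurjar. Improved explicit hitting-sets for ROABPs. In \emph{Proceedings of APPROX/RANDOM}, 2020.

\bibitem{GKS} R.~Gurjar, A.~Korwar, and N.~Saxena. Identity testing for constant-width, and any-order, read-once oblivious arithmetic branching programs. \emph{Theory of Computing}, 13(2):1--21, 2017.

\bibitem{HK} W.~Hackbusch and S.~K\"uhn. A new scheme for the tensor representation. \emph{Journal of Fourier Analysis and Applications}, 15(5):706--722, 2009.

\bibitem{HS} J.~Heintz and C.-P. Schnorr. Testing polynomials which are easy to compute. In \emph{Proceedings of STOC}, pages 262--272, 1980.

\bibitem{Kollar} J.~Koll\'ar. Sharp effective Nullstellensatz. \emph{Journal of the American Mathematical Society}, 1(4):963--975, 1988.

\bibitem{LMP} G.~Lagarde, G.~Malod, and S.~Perifel. Non-commutative computations: lower bounds and polynomial identity testing. \emph{Chicago Journal of Theoretical Computer Science}, 2019.

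\bibitem{Nisan} N.~Nisan. Lower bounds for non-commutative computation. In \emph{Proceedings of STOC}, pages 410--418, 1991.

\bibitem{RBG} L.~R\'onyai, L.~Babai, and M.~K. Ganapathy. On the number of zero-patterns of a sequence of polynomials. \emph{Journal of the American Mathematical Society}, 14(3):717--735, 2001.

\bibitem{ST} R.~Saptharishi and A.~Tengse. Quasipolynomial hitting sets for circuits with restricted parse trees. In \emph{Proceedings of FSTTCS}, 2018.

\bibitem{Shoup} V.~Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Mathematics of Computation}, 54(189):435--447, 1990.

\bibitem{VC} V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory of Probability and its Applications}, 16(2):264--280, 1971.

\end{thebibliography}

\end{document}
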